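\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Wigner distributions of arbitrary tori]{Sharp Bounds on the Wigner
Distributions of Arbitrary Tori via Holonomic Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Hadani proved square-root cancellation for the Wigner
distributions of eigenvectors of a maximal torus in the Weil representation
over $\mathbb F_q$. We remove the maximality assumption. For a torus of any
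dimension $s$, in large characteristic, we obtain the optimal bound
$O(q^{-s/2})$ whenever an explicit defect vanishes. It vanishes off a
hypersurface, and at every cyclic vector of a maximal torus. An example shows
that the defect cannot be omitted. For maximal tori we also remove the
multiplicity factor from the known bound. As a consequence, we obtain sharp
rates in Hecke quantum unique ergodicity for any torus of symmetries.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Eigenvectors of tori}
Let $(V,\omega)$ be a symplectic space of dimension $2N$ over a field
$k=\mathbb F_q$ of odd characteristic $p$. A non-trivial additive character
$\psi$ of $k$ determines a Hilbert space $\mathcal H$ of dimension $q^N$, which
carries the Heisenberg operators $\pi(v)$, $v\in V$, and the Weil
representation $\rho$ of $Sp=Sp(V)$. We write varieties in boldface and their
sets of $k$-points in ordinary type.

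Let $\mathbf T\subset\mathbf{Sp}$ be a maximal torus and let $v$ be
\emph{cyclic}, meaning that its $\mathbf T$-orbit spans $\mathbf V$. The main
theorem of Gurevich and Hadani \cite{GH} bounds the Wigner distribution of a
unit vector $\varphi$ in a character space $\mathcal H_\chi$ of $T$:
\begin{equation}\label{GHbound}
|\langle\varphi|\pi(v)\varphi\rangle|\le
\frac{m_\chi\,(2+o(1))^{r}}{\sqrt q^{\,N}}.
\end{equation}
Here $m_\chi=\dim\mathcal H_\chi$, and $r\le N$ is the symplectic rank of $T$
(see Subsection \ref{selfred}). The exponent was also obtained by Kelmer
\cite{Ke}, and the case $N=1$ is the Kurlberg--Rudnick rate conjecture, proved
in \cite{GH1}.

In this paper $\varphi$ is only required to be an eigenvector of a torus
$\mathbf S\subset\mathbf{Sp}$ of some dimension $s\le N$, or even of an
arbitrary subgroup of $S$.

\subsection{Wigner distributions as operator-valued sums}
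When the torus is maximal, the character essentially determines $\varphi$. The
Wigner distribution is then an exponential sum, which self-reducibility breaks
into sums in one variable. When $s<N$, the character spaces have average
dimension about $q^{N-s}$ and there is no such formula. What has to be bounded
is the operator norm of
\begin{equation}\label{Theta}
\Theta_\eta(v)=\sum_{g\in S}\eta(g)\,\pi(gv),
\end{equation}
where $\eta$ is a character of $S$. Averages of this kind were introduced by
Kurlberg and Rudnick \cite{KR1,KR2}, whose fourth moment method saves at most
the fourth root of the number of terms. We will save the square root.

\subsection{Sharp bound via Lagrangian geometry}
We say that $\mathbf S$ has \emph{height} at most $h$ if, for some isomorphism
$\mathbf S\simeq\mathbb G_m^s$ over $\overline k$, its weights in $\mathbf V$
lie in $[-h,h]^s$. Maximal tori have height one, and the reductions of a fixed
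$\mathbb Q$-torus have bounded height.

\begin{definition}\label{defect}
Work over an algebraic closure and put $\mathfrak s=\mathrm{Lie}\,\mathbf S$.
Let $\iota(\mathbf S,v)$ be the largest dimension of a subtorus
$\mathbf R\subset\mathbf S$ such that $\mathbf Rv$ spans an isotropic subspace.
Let
\[
\kappa(\mathbf S,v)=\dim\{Y\in\mathfrak s:\ \omega(ZYv,Yv)=0
\text{ for all }Z\in\mathfrak s\}.
\]
The \emph{defect} of $v$ is
$\delta(v)=\min\{\iota(\mathbf S,v),\kappa(\mathbf S,v)\}$.
\end{definition}

Outside characteristic $3$, $\kappa$ is the dimension of the critical locus of
the cubic form $Y\mapsto\omega(Y^3v,v)$.

\begin{theorem}[Sharp bound---arbitrary torus]\label{main}
Given $N$ and $h$, there are constants $C$ and $p_0$ with the following
property. Let $p>p_0$, let $\mathbf S\subset\mathbf{Sp}$ be a $k$-torus of
dimension $s$ and height at most $h$, and let $U\subset S$ be a subgroup. For
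all unit eigenvectors $\varphi,\varphi'$ of $\rho(U)$ and all $v\in V$,
\[
|\langle\varphi'|\pi(v)\varphi\rangle|\le
C\,\frac{\sqrt q^{\,s+\delta(v)}}{|U|}.
\]
In particular, the bound is $O(q^{-s/2})$ if $U=S$ and $\delta(v)=0$.
\end{theorem}

For maximal tori a direct computation gives the constant as well.

\begin{theorem}[Sharp bound---maximal torus]\label{maximal}
If $\mathbf S$ is maximal, of symplectic rank $r$, and $v$ is cyclic, then
$\delta(v)=0$ and Theorem \ref{main} holds with $C=2^r$ for every odd $q$.
\end{theorem}

The case $U=S$, $\varphi'=\varphi$ is (\ref{GHbound}) without the factor
$m_\chi$, which can be as large as $2^N$.

One might hope for square-root cancellation at every cyclic vector of every
torus. The last part of the next theorem shows that this is false.

\begin{theorem}[Optimality]\label{optimal}\leavevmode
\begin{enumerate}
\item For every torus there is a non-zero polynomial $\mathcal D$ on
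$\mathbf V$ such that $\delta(v)=0$ whenever $\mathcal D(v)\ne0$.
\item For every torus and every $v$, some unit eigenvector of $\rho(S)$
satisfies $|\langle\varphi|\pi(v)\varphi\rangle|\ge\frac12(q+1)^{-s/2}$.
\item There are a three-dimensional $\mathbb Q$-torus
$\mathbf S\subset\mathbf{Sp}_8$, irreducible on $\mathbb Q^8$, and a cyclic
vector $\xi\in\mathbb Z^8$ of defect one, such that the maximum of
$|\langle\varphi|\pi(\xi)\varphi\rangle|$ over unit eigenvectors of
$\mathbf S(\mathbb F_p)$ has exact order $p^{-1}$ as $p\to\infty$.
\end{enumerate}
\end{theorem}

Thus the exponent in Theorem \ref{main}, for $U=S$, is exact whenever the
defect vanishes, and also in example (3). We do not determine the exact exponent
for every vector of positive defect.

The idea of the proof is as follows. Over $\mathbb C$ the operator
(\ref{Theta}) becomes a functor on holonomic modules over the Weyl algebra.
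Every such module has a Lagrangian characteristic variety in $\mathbf V$. The
functor can fail to be exact only if the linear forms belonging to this
Lagrangian have too many critical points on the orbit, and the defect bounds
this excess for \emph{all} Lagrangians at once. The estimate can therefore be
iterated, and it controls arbitrarily high moments of (\ref{Theta}).

\subsection{Application to quantum chaos}
In the Hannay--Berry model at $\hbar=1/p$, an automorphism
$A\in Sp(2N,\mathbb Z)$ of the $2N$-dimensional torus $\mathbb T$ is quantized
by $\rho(A)$, and a function $f$ by $\pi(f)=\sum_\xi\widehat f(\xi)\pi(\xi)$.
The Hecke theory of \cite{KR1,GH,Ke} assumes that $A$ has distinct eigenvalues
and uses a maximal torus of symmetries. We can use any $\mathbb Q$-torus
$\mathbf S$ containing $A$, for example the Zariski closure of
$\langle A\rangle$ when this is connected. Let $\delta(f)$ be the largest
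defect, computed over $\overline{\mathbb Q}$, of a frequency $\xi\neq0$ with
$\widehat f(\xi)\ne0$ (zero if there is none).

\begin{theorem}[Rate of Hecke quantum unique ergodicity]\label{QUE}
Let $f\in C^\infty(\mathbb T)$, let $p$ be large in terms of $\mathbf S$, and
let $U\subset\mathbf S(\mathbb F_p)$ be a subgroup. Every unit eigenvector
$\varphi$ of $\rho(U)$ satisfies
\[
\Bigl|\langle\varphi|\pi(f)\varphi\rangle-\int_{\mathbb T}f\Bigr|
\le C_{f,\mathbf S}\,\frac{\sqrt p^{\,s+\delta(f)}}{|U|}.
\]
\end{theorem}

With $U=\langle A\rangle$ this is a statement about \emph{all} eigenstates of
$\rho(A)$. For $N=1$ and hyperbolic $A$ it gives $O(\sqrt p/\ord(A,p))$, the
square of the bound in \cite{KR2}. It says nothing for short periods, where
small power savings are known by other methods \cite{Bo,OSV,KORS}.

\subsection{Statistical states}
The method does not need commutativity. A \emph{density operator} is a
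non-negative operator of trace one.

\begin{theorem}[Invariant statistical states]\label{groups}
Let $\mathbf G\subset\mathbf{Sp}_{2N}$ be a connected algebraic subgroup over
$\mathbb Q$, and let $p$ be large in terms of $\mathbf G$. For every $v\in V$
and every density operator $D$ commuting with $\rho(\mathbf G(\mathbb F_q))$,
\[
|\Tr(\pi(v)D)|\le C_{\mathbf G}\,q^{-e(v)/2},
\]
where $e(v)$ is the least codimension in $\mathbf Gv$ of its intersection with
an affine Lagrangian subspace over $\overline k$.
\end{theorem}

\subsection{Results}
\begin{enumerate}
\item \emph{Wigner distributions of arbitrary tori.} Theorem \ref{main} is the
main result. Theorems \ref{optimal} and \ref{QUE} give its optimality and its
dynamical form.
\item \emph{Sums of Heisenberg operators.} The main tool is Theorem
\ref{operator}. In large characteristic it gives square-root cancellation in
operator norm over a smooth affine variety of any dimension that meets each
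affine Lagrangian in a finite set. The new ingredients are Lemma
\ref{vanishing} and the geometry of Section \ref{sums}. Reducing de Rham
complexes to Koszul complexes is a classical device (cf.\ \cite{AS}), and our
passage to characteristic $p$ follows Katz, Katz--Laumon and Fouvry--Katz
\cite{K1,KL,FK}.
\item \emph{Maximal tori.} Theorem \ref{maximal} combines the self-reducibility
of \cite{GH} with an operator norm computation for $N=1$. Off-diagonal
coefficients for $N=1$ were bounded by $4/\sqrt q$ in \cite{GHS}, where the two
vectors may belong to different tori.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{HW} fixes notation and reduces the problem to (\ref{Theta}).
Section \ref{sums} states the general bound on sums of Heisenberg operators.
Section \ref{bounds} deduces the bounds on Wigner distributions, and Section
\ref{Hecke} treats the Hannay--Berry model. Appendix \ref{proofs} contains the
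proofs of the auxiliary statements, and Appendix \ref{operatorproof} the proof
of Theorem \ref{operator}.

\section{The Heisenberg--Weil representation}\label{HW}

\subsection{The Schr\"odinger model}
Choose coordinates $w=(w_+,w_-)\in k^N\times k^N$ in which
$\omega(v,w)=v_+\cdot w_--w_+\cdot v_-$. On $\mathcal H=L^2(k^N)$ put
\begin{equation}\label{model}
(\pi(w)\phi)(y)=\psi\bigl(w_-\cdot y+\tfrac12w_+\cdot w_-\bigr)\phi(y+w_+).
\end{equation}
Then $\pi(v)\pi(w)=\psi(\frac12\omega(v,w))\pi(v+w)$, and $\Tr\pi(w)=0$ for
$w\ne0$. The Weil representation satisfies
$\rho(g)\pi(w)\rho(g)^{-1}=\pi(gw)$. Taking the trace of
$\pi(z)\rho(g)\pi(-z)$ gives
\begin{equation}\label{trace}
\Tr\bigl(\pi(z-gz)\rho(g)\bigr)=\psi(\tfrac12\omega(z,gz))\Tr\rho(g).
\end{equation}

\subsection{Averaging}
Recall that $(q-1)^s\le|S|\le(q+1)^s$ for a torus of dimension $s$.

\begin{lemma}\label{averaging}\leavevmode
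\begin{enumerate}
\item If $U\subset S$ is a subgroup and $\varphi,\varphi'$ are unit
eigenvectors of $\rho(U)$, then
$|\langle\varphi'|\pi(v)\varphi\rangle|\le|U|^{-1}\max_\eta\|\Theta_\eta(v)\|$.
\item The maximum of $|\langle\varphi|\pi(v)\varphi\rangle|$ over unit
eigenvectors of $\rho(S)$ equals the maximum of
$|S|^{-1}|\langle\phi|\Theta_1(v)\phi\rangle|$ over all unit vectors $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a character $\eta_0$ of $U$ such that
$\eta_0(g)\langle\varphi'|\pi(gv)\varphi\rangle$ is independent of $g\in U$.
The function $\eta_0$, extended by zero to $S$, is the average of the
characters of $S$ that extend it.
(2) Decompose $\phi=\sum\phi_\chi$ under $S$. Then
$|S|^{-1}\langle\phi|\Theta_1(v)\phi\rangle
=\sum_\chi\langle\phi_\chi|\pi(v)\phi_\chi\rangle$.
\end{proof}

\subsection{Self-reducibility}\label{selfred}
We use two facts from \cite[Sections 2 and 3]{GH}. First, a maximal torus
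determines decompositions
\[
V=\bigoplus_{\alpha=1}^rV_\alpha,\qquad T=\prod_{\alpha=1}^rT_\alpha,\qquad
\pi=\bigotimes_{\alpha=1}^r\pi_\alpha .
\]
Here $V_\alpha$ is a symplectic plane over an extension $K_\alpha$ of $k$, with
$\sum[K_\alpha:k]=N$, the group $T_\alpha$ is a maximal torus of
$SL(2,K_\alpha)$, and $\pi_\alpha$ is the Heisenberg representation for
$\psi\circ\Tr_{K_\alpha/k}$. The number $r$ is the symplectic rank. Second, if
$N=1$ and $T$ is non-split, then $\Tr\rho(g)=-\sigma_T(g)$ for $1\ne g\in T$,
where $\sigma_T$ is the quadratic character of $T$.

\section{Sums of Heisenberg operators}\label{sums}

\subsection{The contact defect}
Let $\mathbf X$ be a smooth affine variety of pure dimension $s$ over an
algebraically closed field, and let $x:\mathbf X\to\mathbf V$ be a morphism.
Put
\[
\iota(x)=\max_{\mathbf L}\dim x^{-1}(\mathbf L),
\]
where $\mathbf L$ runs over the translates of Lagrangian subspaces.

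Now take the field to be $\mathbb C$. A subvariety of $\mathbf V$ is
\emph{isotropic} if $\omega$ vanishes on its smooth locus. It then has
dimension at most $N$, and its subvarieties are isotropic
\cite[Section 1.3]{CG}.

\begin{definition}
The \emph{contact defect} $c(x)$ is the least integer $c\ge0$ such that
\[
\mathbf I(x,\Sigma)=\{(z,w)\in\mathbf X\times\Sigma:\
\omega(w,dx_z(T_z\mathbf X))=0\}
\]
has dimension at most $N+c$ for every closed isotropic subvariety
$\Sigma\subset\mathbf V$.
\end{definition}

\begin{proposition}[Lagrangian criterion]\label{lagrangian}
One has $c(x)\le\iota(x)$.
\end{proposition}

The proof is in Appendix \ref{Plagrangian}.

\subsection{Orbits of tori}
Decompose $v=\sum v_\chi$ into weight vectors for $\mathbf S$, writing weights
additively. Then
\begin{equation}\label{F}
F(g):=\omega(gv,v)=\sum_\chi\nu_\chi\,\chi(g),\qquad
\nu_\chi=\omega(v_\chi,v_{-\chi})=-\nu_{-\chi}.
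\end{equation}
The orbit of $v$ under a subtorus $\mathbf R$ spans an isotropic subspace
exactly when $F|_{\mathbf R}=0$.

\begin{proposition}\label{orbits}
Let $x:\mathbf S\to\mathbf V$ be the map $g\mapsto gv$.
\begin{enumerate}
\item In any characteristic other than two, $\iota(x)=\iota(\mathbf S,v)$.
\item Over $\mathbb C$, $c(x)\le\kappa(\mathbf S,v)$.
\end{enumerate}
Consequently $c(x)\le\delta(v)$ over $\mathbb C$.
\end{proposition}

The proof is in Appendix \ref{Porbits}.

\subsection{The operator bound}
Fix an even integer $M$. A \emph{family} consists of the following objects over
$\mathbb Z[1/M]$: a smooth affine scheme $\mathbf X$ of pure relative dimension
$s$, an affine scheme $\mathbf B$ of finite type, and morphisms
\[
x:\mathbf X\times\mathbf B\to\mathbb A^{2N},\qquad
u:\mathbf X\to\mathbb G_m^l .
\]
Write $x_b=x(\cdot,b)$. We use $\ell$-adic sheaves with $\ell=2$ and fix an
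isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. A \emph{Kummer sheaf}
on $\mathbb G_m^l$ over $\overline k$ is a rank one summand of
$[m]_*\overline{\mathbb Q}_\ell$, for some $m$ prime to $p$.

A \emph{member} of the family over $k$ consists of a $k$-variety $\mathbf X'$, a
$k$-morphism $x':\mathbf X'\to\mathbf V$, and a rank one lisse sheaf
$\mathcal L$ of finite order on $\mathbf X'$. We require that over
$\overline k$ this triple be isomorphic to $(\mathbf X,x_b,u^*\mathcal K)$, for
some $b\in\mathbf B(\overline k)$ and some Kummer sheaf $\mathcal K$. Let
$f^{\mathcal L}$ be the trace function of $\mathcal L$.

\begin{theorem}[Operator bound]\label{operator}
Suppose that $c(x_b)\le c$ for all $b\in\mathbf B(\mathbb C)$, where $c\geq0$
is an integer. There are constants $C$ and $p_0$, depending only on the family
and on $c$, such that every member over a finite field of characteristic
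$p>p_0$ satisfies
\[
\Bigl\|\sum_{z\in X'}f^{\mathcal L}(z)\,\pi(x'(z))\Bigr\|
\le C\sqrt q^{\,s+c}.
\]
\end{theorem}

The proof occupies Appendix \ref{operatorproof}.

In applications we stratify $\mathbf B$. The pairs $(b,\mathbf L)$ with
$\dim x_b^{-1}(\mathbf L)\ge j$ form a constructible set. By Chevalley's
theorem, $b\mapsto\iota(x_b)$ is therefore a constructible function on the
scheme $\mathbf B$. In a family of torus orbits $\kappa$ is a fibre dimension,
so $\kappa$ and $\delta$ are constructible too.

\section{Bounds on Wigner distributions}\label{bounds}

\subsection{Arbitrary tori: proof of Theorem \ref{main}}
Over $\overline k$, a torus of height at most $h$ is conjugate to the image of
one of finitely many diagonal embeddings $j:\mathbb G_m^s\to\mathbf{Sp}$
defined over $\mathbb Z$. For each $j$ consider the family
\[
\mathbf X=\mathbb G_m^s,\quad\mathbf B=\mathbf{Sp}\times\mathbb A^{2N},\quad
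x_{\gamma,v}(g)=\gamma j(g)\gamma^{-1}v,\quad u=\mathrm{id}.
\]
Partition $\mathbf B$ into finitely many locally closed affine subschemes on
which $\delta$ is constant. By Proposition \ref{orbits}, Theorem \ref{operator}
applies to each of them with $c=\delta$.

A character $\eta$ of $S$ is the trace function of a rank one sheaf obtained
from the Lang isogeny \cite[Sommes trig., \S1]{SGA}. This isogeny has degree
prime to $p$, so the sheaf is geometrically a Kummer sheaf. Hence
$\|\Theta_\eta(v)\|\le C\sqrt q^{\,s+\delta(v)}$ for all $\eta$, and Lemma
\ref{averaging}(1) finishes the proof. \qed

\subsection{Maximal tori: proof of Theorem \ref{maximal}}
Suppose that the weights are $\pm\chi_1,\dots,\pm\chi_s$, where the $\chi_i$
form a basis of the character lattice. In the corresponding coordinates on
$\mathfrak s$,
\begin{equation}\label{Fermat}
\omega(ZYv,Yv)=-2\sum_i\nu_{\chi_i}Z_iY_i^2 .
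\end{equation}
So $\kappa=0$ if no $\nu_{\chi_i}$ vanishes. This is the case for a cyclic
vector of a maximal torus.

\begin{proposition}\label{plane}
If $N=1$, the torus is maximal and $v$ is cyclic, then
$\|\Theta_\eta(v)\|\le2\sqrt q$ for every $\eta$.
\end{proposition}

The proof is in Appendix \ref{Pplane}. For general $N$, Subsection
\ref{selfred} gives
$\Theta_\eta(v)=\bigotimes_\alpha\Theta_{\eta_\alpha}(v_\alpha)$, with each
$v_\alpha$ cyclic. Thus $\|\Theta_\eta(v)\|\le2^r\sqrt q^{\,N}$, and Lemma
\ref{averaging}(1) applies. \qed

\subsection{Optimality: proof of Theorem \ref{optimal}, parts (1) and (2)}
Put
\[
\mathcal D(v)=\prod_I\sum_{\chi\in I}\omega(v_\chi,v_{-\chi}),
\]
where $I$ runs over the non-empty sets of weights with $I\cap(-I)=\emptyset$.
Each factor is a non-zero quadratic form. If $\iota(\mathbf S,v)>0$, then
$F\circ\lambda=0$ for some cocharacter $\lambda\ne0$. The weights that maximize
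$\langle\chi,\lambda\rangle$ form one of the sets $I$, and its factor vanishes
by (\ref{F}). This proves (1).

For (2), let $E=|S|^{-1}\Theta_1(v)$. Then
$\|E\|^2\ge q^{-N}\Tr(E^*E)=|Sv|^{-1}\ge(q+1)^{-s}$. The numerical radius of an
operator is at least half its norm, so Lemma \ref{averaging}(2) gives the
claim. \qed

\begin{remark}
The restriction $p>p_0$ in Theorem \ref{main} is necessary. Let $\mathbb G_m$
act with weights $\pm1,\pm p$, and choose $v$ with
$F(g)=(g-g^{-1})-(g-g^{-1})^p$. Then $\delta(v)=0$. But if $\psi$ factors
through the trace to $\mathbb F_p$, then $\pi$ restricts to a multiple of the
regular representation of the additive group generated by $Sv$. A fixed vector
shows that there is no cancellation at all, for any power $q$ of $p$.
\end{remark}

\subsection{Algebraic groups: proof of Theorem \ref{groups}}
Spread $\mathbf G$ out to a smooth group scheme with connected fibres over some
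$\mathbb Z[1/M]$. Take $\mathbf X=\mathbf G$, $\mathbf B=\mathbb A^{2N}$,
$x_v(g)=gv$ and $l=0$. Then $\iota(x_v)=\dim\mathbf G-e(v)$. After stratifying
$\mathbf B$, Proposition \ref{lagrangian} and Theorem \ref{operator} give
\[
\Bigl\|\sum_{g\in G}\pi(gv)\Bigr\|\le Cq^{\dim\mathbf G-e(v)/2}.
\]
The number $\Tr(\pi(gv)D)$ is independent of $g$, and
$|G|\gg q^{\dim\mathbf G}$ by the Lang--Weil estimate. \qed

\section{Hecke quantum unique ergodicity}\label{Hecke}

\subsection{The Hannay--Berry model}
Let $\Lambda\simeq\mathbb Z^{2N}$ be the character lattice of $\mathbb T$, and
give $\mathbb T$ volume one. At $\hbar=1/p$ one takes $V=\Lambda/p\Lambda$ and
$\psi(t)=e^{2\pi it/p}$, and both $\pi$ and $\rho$ factor through reduction
modulo $p$ (see \cite[Sections 5 and 6]{GH}). A $\mathbb Q$-torus
$\mathbf S\subset\mathbf{Sp}$ extends to a torus over some $\mathbb Z[1/M]$,
and all its geometric fibres have the same weights.

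\subsection{Proof of Theorem \ref{QUE}}
The defect is a constructible function on $\mathbb A^{2N}_{\mathbb Z[1/M]}$. It
is therefore determined by which members of a fixed finite set of integer
polynomials vanish. It follows that there is $\epsilon>0$ such that, for large
$p$, each $\xi\in\Lambda$ with $|\xi|\le p^\epsilon$ has the same defect as its
reduction modulo $p$.

Apply Theorem \ref{main} to the non-zero frequencies in this range and sum
against $|\widehat f(\xi)|$. The remaining non-zero frequencies contribute at
most $\sum_{|\xi|>p^\epsilon}|\widehat f(\xi)|=O_f(p^{-N})$, which is within
the stated bound. \qed

The next statement extends the strongly generic case of \cite{GH}, which is
$s=N$, to automorphisms with repeated eigenvalues.

\begin{corollary}
Suppose that the minimal polynomial of $A$ is irreducible of degree $2s$, and
that $A$ preserves no non-zero rational isotropic subspace. Let $\mathbf S$ be
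the torus of symplectic elements of the field $\mathbb Q[A]$. Then unit
eigenvectors of $\mathbf S(\mathbb F_p)$ satisfy
\[
\langle\varphi|\pi(f)\varphi\rangle=\int_{\mathbb T}f+O_{f,A}(p^{-s/2})
\]
for every smooth $f$, and the exponent is optimal.
\end{corollary}

\begin{proof}
The weights are as in (\ref{Fermat}), with multiplicities, and the Galois group
permutes them transitively. For $0\ne\xi\in\Lambda$ the numbers $\nu_\chi$ are
thus conjugate. They are non-zero, since otherwise $\mathbb Q[A]\xi$ would be
isotropic. Hence $\delta(\xi)=0$. Now apply Theorems \ref{QUE} and
\ref{optimal}(2).
\end{proof}

\subsection{An exceptional frequency: proof of Theorem \ref{optimal}(3)}
Choose $A_1,A_2,A_3\in SL(2,\mathbb Z)$ with traces $3,4,6$, and let
$\mathbf T_i\subset\mathbf{SL}_2$ be their centralizers. Equip
$\Lambda=(\mathbb Z^2)^{\otimes3}$ with the tensor cube of the standard
symplectic form. Put $A=A_1\otimes A_2\otimes A_3$, and let $\mathbf S$ be the
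image of $\mathbf T_1\times\mathbf T_2\times\mathbf T_3$.

The eigenvalues of the $A_i$ lie in $\mathbb Q(\sqrt5)$, $\mathbb Q(\sqrt3)$
and $\mathbb Q(\sqrt2)$, so the Galois group inverts them independently. They
are therefore multiplicatively independent, and the eight eigenvalues of $A$
are distinct and conjugate. Thus $A$ is irreducible on $\mathbb Q^8$, and
$\mathbf S$ is the Zariski closure of $\langle A\rangle$.

Take $\xi=\xi_1\otimes\xi_2\otimes\xi_3\ne0$ in $\Lambda$. For
$Y=(Y_1,Y_2,Y_3)\in\mathfrak s$ each $Y_i^2$ is a scalar, and so
\[
\omega(Y^3\xi,\xi)=6\prod_{i=1}^3\omega(Y_i\xi_i,\xi_i).
\]
No $\xi_i$ is an eigenvector of $A_i$, so this is a product of three
independent linear forms. Hence $\kappa=1$. The image $\mathbf R$ of
$\mathbf T_1\times\mathbf T_2$ moves $\xi$ inside the Lagrangian
$\mathbf L=\mathbb A^2\otimes\mathbb A^2\otimes\xi_3$, so $\iota\ge2$. Therefore
$\delta(\xi)=1$, and Theorem \ref{QUE} gives the upper bound $O(p^{-1})$.

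Modulo a large prime, $\pi|_L$ is the regular representation of $L$. Let $\phi$
be a fixed unit vector. Then $w\mapsto\langle\phi|\pi(w)\phi\rangle$ is the
indicator function of $L$, whence
\[
|S|^{-1}\langle\phi|\Theta_1(\xi)\phi\rangle\ge\frac{|R|}{|S|}
\ge\frac{(p-1)^2}{(p+1)^3}.
\]
Lemma \ref{averaging}(2) gives the matching lower bound. \qed

\appendix
\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{lagrangian}}\label{Plagrangian}
The argument is a symplectic version of the classical proof of projective
biduality. Let $\mathbf I$ be an irreducible component of
$\mathbf I(x,\Sigma)$, and let $\Sigma'$ be the closure of its image in
$\Sigma$. Choose a general point $(z_0,w_0)\in\mathbf I$. Near it,
$\mathbf I\to\Sigma'$ is a submersion of complex manifolds. The space
$E=T_{w_0}\Sigma'$ is isotropic.

On $\mathbf I$ the function $\omega(w,x(z))$ has differential
$\omega(dw,x(z))$. So it is locally the pullback of a holomorphic function
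$\phi$ on $\Sigma'$. For $z$ near $z_0$ in the fibre over $w_0$ we get
\[
\omega(w',x(z))=d\phi_{w_0}(w')\qquad(w'\in E).
\]
The right side is independent of $z$. Hence $x$ maps this local fibre, which
has dimension $\dim\mathbf I-\dim E$, into $x(z_0)+E^\perp$.

Choose a Lagrangian $L$ with $E\subset L\subset E^\perp$. It is cut out in
$E^\perp$ by $N-\dim E$ equations. Therefore
$\iota(x)\ge\dim x^{-1}(x(z_0)+L)\ge\dim\mathbf I-N$. \qed

\subsection{Proof of Proposition \ref{orbits}}\label{Porbits}

\subsubsection{Part (1)}
Clearly $\iota(x)\ge\iota(\mathbf S,v)$. Call a cocharacter $\lambda$
\emph{null} if $F\circ\lambda=0$. By (\ref{F}), $F$ then vanishes on the
identity component of
\[
\{g:\ \chi(g)=\chi'(g)\text{ for all weights with }
\langle\chi,\lambda\rangle=\langle\chi',\lambda\rangle\}.
\]
So the null cocharacters lie in finitely many subtori, each of dimension at
most $\iota(\mathbf S,v)$. We can therefore choose a subtorus $\mathbf S'$ of
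codimension $\iota(\mathbf S,v)$ that has no non-zero null cocharacter.

Suppose that $\dim x^{-1}(\mathbf L)>\iota(\mathbf S,v)$ for an affine
Lagrangian $\mathbf L$. Then $x^{-1}(\mathbf L)$ contains a closed curve
$\Gamma$ lying in a coset of $\mathbf S'$. For $g_1,g_2,g_3\in\Gamma$,
\[
F(g_1/g_2)+F(g_2/g_3)-F(g_1/g_3)=\omega(g_1v-g_3v,\,g_2v-g_3v)=0.
\]
A branch of $\Gamma$ at infinity gives a Laurent series point
$\gamma(t)=\lambda(t)\gamma_0(t)$. Here $\gamma_0$ is a power series point of
$\mathbf S$, and $\lambda$ is a non-zero cocharacter of $\mathbf S'$.
Substitute $\gamma(\alpha\beta t)$, $\gamma(\beta t)$, $\gamma(t)$ in the
identity and set $t=0$. This gives
$F(\lambda(\alpha))+F(\lambda(\beta))=F(\lambda(\alpha\beta))$. Every
homomorphism $\mathbb G_m\to\mathbb G_a$ is zero, so $\lambda$ is null, a
contradiction.

\subsubsection{Part (2)}
Define the moment map $\mu:\mathbf V\to\mathfrak s^*$ by
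$\mu(w)(Y)=\frac12\omega(Yw,w)$. It is $\mathbf S$-invariant, and
$d\mu_w(w')(Y)=\omega(Yw,w')$. Since $\mathfrak s$ is commutative, each space
$\mathfrak sw$ is isotropic. Put $E=\mathfrak sv$. The map
$\tau(g,w)=g^{-1}w$ sends $\mathbf I(x,\Sigma)$ into $E^\perp$.

Let $\mathbf I$ be a smooth dense open subset of a component of
$\mathbf I(x,\Sigma)$ on which $(g,w)\mapsto\mu(w)$ has constant rank $e$. Let
$\mathbf J$ be a component of a fibre of this map, so that
$\dim\mathbf J=\dim\mathbf I-e$. Put $\mathbf Z=\overline{\tau(\mathbf J)}$. We
write tangent vectors to $\mathbf I$ as $(gY,w')$. Their components $w'$ are
mutually orthogonal because $\Sigma$ is isotropic, and
\[
d\tau(gY,w')=g^{-1}(w'-Yw).
\]

\textbf{Step 1.} \emph{Lower bound for $\dim\mathbf Z$.} If $d\tau(gY,w')=0$,
then $Yw=w'$. So $\omega(Yw,w'')=0$ for every tangent vector $(gY'',w'')$ of
$\mathbf I$. This says that $Y$ annihilates the $e$-dimensional image of
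$d\mu$. The kernel of $d\tau$ thus has dimension at most $s-e$, and
$\dim\mathbf Z\ge\dim\mathbf I-s$.

\textbf{Step 2.} \emph{$\mathbf Z$ is isotropic.} For vectors tangent to
$\mathbf J$ we also have $w'\perp\mathfrak sw$. Hence all four terms in the
expansion of $\omega(w'_1-Y_1w,\,w'_2-Y_2w)$ vanish.

\textbf{Step 3.} \emph{Upper bound for $\dim\mathbf Z$.} The image of
$\mathbf Z$ in the symplectic space $E^\perp/E$ is isotropic, so its dimension
is at most $N-\dim E$. Since $\mu$ is constant on $\mathbf Z$, the fibre through
$w_0\in\mathbf Z$ consists of points $w_0+Yv$ with $Y$ in
\[
\mathbf Q=\{Y\in\mathfrak s:\ \mu(w_0+Yv)=\mu(w_0)\}.
\]
The points at infinity of $\mathbf Q$ satisfy $\mu(Yv)=0$, so
$\dim\mathbf Q\le\kappa$. Moreover $\mathbf Q$ is stable under translation by
the kernel of $Y\mapsto Yv$, which has dimension $s-\dim E$. The fibre
therefore has dimension at most $\kappa-s+\dim E$, and
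$\dim\mathbf Z\le N-s+\kappa$.

Together with Step 1, this gives $\dim\mathbf I\le N+\kappa$. \qed

\subsection{Proof of Proposition \ref{plane}}\label{Pplane}
We use Weil's bound: for multiplicative characters $\chi_1,\chi_2$ and
$\nu\ne0$,
\begin{equation}\label{Weil}
\Bigl|\sum_{t\in\mathbb F_q\smallsetminus\{0,1\}}
\chi_1(t)\chi_2(1-t)\psi(\nu t)\Bigr|\le2\sqrt q .
\end{equation}
The left side is at most $\sqrt q+1$ if one of the characters is trivial, and
at most $2$ if both are. Write $\Theta=\Theta_\eta(v)$.

\subsubsection{The split case}
We may take $gv=(ga,g^{-1}b)$ for $g\in k^*$, with $ab\ne0$. Extend every
character $\chi$ of $k^*$, including the trivial one, by $\chi(0)=0$, and let
$\Delta$ be the delta function at $0$. By (\ref{model}), for $y\ne0$,
\begin{gather*}
(\Theta\chi)(y)=\psi(\tfrac{ab}2)\,\eta(y/a)\chi(y)J_\chi,\qquad
J_\chi=\sum_{t\ne0,-1}\overline{\eta\chi}(t)\chi(1+t)\psi(abt),\\
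(\Theta\chi)(0)=\psi(\tfrac{ab}2)\chi(a)\sum_{g\in k^*}\eta\chi(g),\qquad
(\Theta\Delta)(y)=\psi(-\tfrac{ab}2)\,\eta(-y/a),
\end{gather*}
and $(\Theta\Delta)(0)=0$. Put $E_\chi=\mathbb C\chi$ for $\chi\ne1$, and let
$E_1$ be spanned by the trivial character and $\Delta$. These spaces decompose
$\mathcal H$ orthogonally, and $\Theta$ maps $E_\chi$ to $E_{\eta\chi}$.

If $\chi$ and $\eta\chi$ are non-trivial, this block has norm
$|J_\chi|\le2\sqrt q$. If exactly one of them is trivial, its squared
Hilbert--Schmidt norm is at most $(\sqrt q+1)^2+q-1$. If both are trivial, it
is at most $4+2(q-1)$. Both quantities are at most $4q$.

\subsubsection{The non-split case}
Identify $V$ with $\mathbb F_{q^2}$ so that $T$ is the group of elements of
norm one and $v=1$. Then $\omega(z,w)=\nu(z\bar w-\bar zw)$ with
$\bar\nu=-\nu\ne0$. By Subsection \ref{selfred}, the representation
$\rho'=\sigma_T\rho$ of $T$ has trace $-1$ off the identity. It therefore
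contains each non-trivial character once and omits the trivial one.

The operator $\Theta$ maps distinct character spaces into distinct character
spaces. So it suffices to bound by $4q$, for unit vectors with characters
$\chi,\chi'\ne1$, the quantity
\[
P=(q+1)^2|\langle\varphi'|\pi(1)\varphi\rangle|^2
=\sum_{g,g'\in T}\overline{\chi(g)\chi'(g')}\,
\Tr\bigl(\rho'(g')\pi(1)\rho'(g)\pi(-1)\bigr).
\]
If $gg'=1$, the trace is $q$ for $g=1$ and zero otherwise. If $gg'\ne1$, apply
(\ref{trace}) to $gg'$ and $z=(1-g)/(1-gg')$. The trace equals
\[
-\psi\bigl(\tfrac12\omega(z,gg'z)-\tfrac12\omega(1,g)\bigr)
=-\psi\Bigl(-\nu\frac{(1-g)(1-g')}{1-gg'}\Bigr).
\]
The pairs in which exactly one of $g,g'$ is $1$ contribute $2$ in total. The
$q(q-1)$ pairs with $g,g',gg'\ne1$ correspond bijectively to the elements
$t\in\mathbb F_{q^2}\smallsetminus k$, by
\[
t=\frac{1-g'}{1-gg'},\qquad g=\frac{\bar t}{t},\qquad
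g'=\frac{1-t}{1-\bar t}.
\]
Put
\[
J=\sum_{t\in\mathbb F_{q^2}\smallsetminus\{0,1\}}
\chi\Bigl(\frac t{\bar t}\Bigr)\chi'\Bigl(\frac{1-\bar t}{1-t}\Bigr)
\psi\bigl(-\Tr_{\mathbb F_{q^2}/k}(\nu t)\bigr).
\]
Each of the $q-2$ terms with $t\in k$ equals $1$. Hence
$P=q+2-(J-(q-2))=2q-J$. By (\ref{Weil}) over $\mathbb F_{q^2}$ we have
$|J|\le2q$, so $P\le4q$. \qed

\section{Proof of Theorem \ref{operator}}\label{operatorproof}

We prove a vanishing theorem over $\mathbb C$, transfer it to large
characteristic, and then estimate the moments of the operator.

\subsection{Replacing operators by functors}
Let $\mathcal W$ be the Weyl algebra of differential operators on
$\mathbb A^N_{\mathbb C}$. It is generated by the elements
$\widehat w=w_+\cdot\partial_y+w_-\cdot y$, which satisfy
$[\widehat v,\widehat w]=\omega(v,w)$. Let $x:\mathbf X\to\mathbf V$ be a
morphism from a smooth affine complex variety of pure dimension $s$, and let
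$\alpha$ be a closed one-form on $\mathbf X$.

Given a left $\mathcal W$-module $K$, we imitate (\ref{model}). Pull $K$ back
along $(z,y)\mapsto y+x_+(z)$, and tensor it with the rank one connection
$d+d(x_-\cdot y+\frac12x_+\cdot x_-)+\alpha$. Let $\Phi_{x,\alpha}(K)$ be the
de Rham complex of the result along $\mathbf X$, placed in degrees $0,\dots,s$.
Explicitly,
\begin{equation}\label{Phi}
\Phi_{x,\alpha}(K)=\Omega^\bullet(\mathbf X)\otimes_{\mathbb C}K,\qquad
\nabla=d+\bigl(\widehat{dx}-\tfrac12\omega(x,dx)+\alpha\bigr)\wedge,
\end{equation}
and the generator $\widehat w$ of $\mathcal W$ acts on it by
$\widehat w+\omega(w,x)$.

The functor $\Phi_{x,\alpha}$ from modules to complexes is exact. Inverse
images, tensor products and direct images preserve holonomicity
\cite[Chapter 3]{HTT}. So if $K$ is holonomic, then so are the cohomology
modules of $\Phi_{x,\alpha}(K)$.

\begin{lemma}[Vanishing lemma]\label{vanishing}
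If $K$ is holonomic, then $H^i\Phi_{x,\alpha}(K)=0$ for $i<s-c(x)$.
\end{lemma}

\begin{proof}
Give $\mathcal W$ the Bernstein filtration, in which each $\widehat w$ has
degree one. Identify $\gr\mathcal W$ with $\mathcal O(\mathbf V)$ by
$\widehat w\mapsto\omega(w,\cdot)$. We use three standard facts
\cite{Bj,Co,Ga}.
\begin{itemize}
\item The right module $K^*=\Ext^N_{\mathcal W}(K,\mathcal W)$ is holonomic.
The module $\Ext^i_{\mathcal W}(K^*,\mathcal W)$ is $K$ for $i=N$ and zero
otherwise.
\item For a good filtration on $K^*$, the support $\Sigma\subset\mathbf V$ of
$\gr K^*$ is Lagrangian, by the involutivity theorem.
\item There is a resolution $P_\bullet\to K^*$ by finitely generated filtered
free modules such that $\gr P_\bullet$ resolves $\gr K^*$.
\end{itemize}
Put $P^\bullet=\Hom_{\mathcal W}(P_\bullet,\mathcal W)$, and let $Q^\bullet$ be
the total complex of $\Phi_{x,\alpha}(P^\bullet)$. Then
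$H^{i+N}(Q^\bullet)=H^i\Phi_{x,\alpha}(K)$.

Filter $Q^\bullet$ by
$F_j(\Omega^a\otimes P^b)=\Omega^a\otimes F_{j+a}P^b$. In (\ref{Phi}) the term
$\widehat{dx}$ preserves this filtration, and the other terms lower it. Let
$R=\mathcal O(\mathbf X\times\mathbf V)$. It follows that
\[
\gr Q^\bullet=\Hom_R(C_\bullet,R),
\]
where $C_\bullet$ is the tensor product over $R$ of two complexes: the complex
$\mathcal O(\mathbf X)\otimes\gr P_\bullet$, and the Koszul complex of the
section $(z,w)\mapsto\omega(dx_z,w)$ of the pullback of $T^*\mathbf X$.

Both consist of finitely generated projective modules in non-negative
homological degrees. The first is exact off $\mathbf X\times\Sigma$, and the
second is exact off the zeros of the section. The homology of $C_\bullet$ is
therefore supported on $\mathbf I(x,\Sigma)$, whose codimension is at least
$s+N-c(x)$.

As $R$ is regular, $\Ext^a_R(H_b(C_\bullet),R)=0$ for $a<s+N-c(x)$. These
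groups form a spectral sequence converging to $H^{a+b}(\gr Q^\bullet)$, with
$b\ge0$. Hence $H^i(\gr Q^\bullet)=0$ for $i<s+N-c(x)$. In each degree the
filtration is exhaustive and bounded below, so $H^i(Q^\bullet)=0$ in the same
range.
\end{proof}

We now iterate. For a polynomial $f(y)$ put
\[
(w\star f)(y)=w_-\cdot y+\tfrac12w_+\cdot w_-+f(y+w_+),
\]
so that $\pi(w)\psi(f)=\psi(w\star f)$ over a finite field. For
$z\in\mathbf X^n$ write $x_i=(-1)^ix(z_i)$ and $\alpha_i=(-1)^i\alpha(z_i)$. For
$\beta\in\mathbb A^N$ define
\begin{equation}\label{fn}
f_n(z;y,\beta)=x_1\star(x_2\star\cdots(x_n\star(\beta\cdot y))\cdots).
\end{equation}

\begin{corollary}\label{iterate}
For all $y,\beta\in\mathbb C^N$, the complex $\Omega^\bullet(\mathbf X^n)$ with
differential $d+(df_n+\sum_i\alpha_i)\wedge$ has no cohomology in degrees below
$n(s-c(x))-N$.
\end{corollary}

\begin{proof}
Suppose that a bounded complex has holonomic cohomology in degrees $\ge a$. By
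Lemma \ref{vanishing} and truncation, its image under $\Phi_{\pm x,\pm\alpha}$
has holonomic cohomology in degrees $\ge a+s-c(x)$; note that $c(-x)=c(x)$.
Apply this $n$ times, starting with $\mathbb C[y]e^{\beta\cdot y}$.

By construction the result is the complex in the statement, with $y$ kept as a
variable. It consists of free $\mathbb C[y]$-modules and has cohomology in
degrees $\ge n(s-c(x))$. A point of $\mathbb A^N$ has a Koszul resolution of
length $N$, so specializing $y$ lowers this bound by at most $N$.
\end{proof}

\subsection{Passing to characteristic $p$}
The following comparison uses the method of \cite{K1,KL,FK}. We include the
proof because $p_0$ must not depend on the Kummer sheaf. As usual,
$\mathcal L_\psi$ denotes the Artin--Schreier sheaf.

\begin{lemma}\label{transfer}
Over $\mathbb Z[1/M]$, let $\mathbf Y$ be smooth and affine of pure relative
dimension $D$, let $\mathbf B$ be of finite type, and let
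$f:\mathbf Y\times\mathbf B\to\mathbb A^1$ and $u:\mathbf Y\to\mathbb G_m^l$ be
morphisms. Suppose that for all $b\in\mathbf B(\mathbb C)$ and
$\theta\in\mathbb Q^l$, the connection $d+df_b+\sum\theta_i\,du_i/u_i$ on
$\mathbf Y_{\mathbb C}$ has no de Rham cohomology in degrees below $a$. Then
there is $p_0$ such that
\[
H^i_c(\mathbf Y_{\overline{\mathbb F}_p},\,
f_b^*\mathcal L_\psi\otimes u^*\mathcal K)=0\qquad(i>2D-a+2)
\]
for all $p>p_0$, all $b\in\mathbf B(\overline{\mathbb F}_p)$, all non-trivial
$\psi$ and all Kummer sheaves $\mathcal K$.
\end{lemma}

\begin{proof}
Let $\widetilde f=(f,\mathrm{pr}):\mathbf Y\times\mathbf B\to
\mathbb A^1_{\mathbf B}$. For $m\ge1$ consider the sheaves
\[
\mathcal G^i_m=R^i\widetilde f_!\,u^*[m]_*\overline{\mathbb Q}_\ell
\quad\text{on }\mathbb A^1_{\mathbf B[1/m]}.
\]

\textbf{Step 1.} \emph{For $i>2D-a$, the sheaf $\mathcal G^i_m$ is constant on
the line over each complex point $b$.} Let $\mathcal E$ be the regular
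connection $d+\sum\theta_i\,du_i/u_i$. The modules
$\mathcal M^j=\mathcal H^j(f_b)_+\mathcal E$ are regular holonomic on
$\mathbb A^1$, infinity included. On such a module $\partial_t+1$ is injective,
and the dimension of its cokernel is the total dimension of the vanishing
cycles (see \cite{Ma}). So the cokernel is zero only for a trivial connection.

By the projection formula, the cokernel on $\mathcal M^j$ is the twisted de Rham
group of degree $D+j$. Thus $\mathcal M^j$ is a trivial connection for $j<a-D$.
Let $\mathcal F$ be the local system dual to that of $\mathcal E$. The
Riemann--Hilbert correspondence and Verdier duality show that
${}^p\mathcal H^i(Rf_{b!}\mathcal F)$ is a shifted constant sheaf for $i>2D-a$.
The sheaf $R^if_{b!}\mathcal F$ is an extension of
$\mathcal H^{-1}({}^p\mathcal H^{i+1})$ by $\mathcal H^0({}^p\mathcal H^i)$, so
it is constant in the same range. Sum over
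$\theta\in(\frac1m\mathbb Z/\mathbb Z)^l$ and use the comparison of \'etale and
singular cohomology.

\textbf{Step 2.} \emph{A stratification independent of $m$.} By Noetherian
induction, and after discarding finitely many primes, we may assume that
$\mathbf B$ is integral with generic point of characteristic zero. We may also
replace it by a dense open subset.

Consider a separated morphism of finite type to an integral scheme $\mathbf Z$,
of finite type over $\mathbb Z[1/M]$ and of generic characteristic zero.
Partition the generic fibre into smooth affine pieces. By Hironaka's theorem,
each is the complement of a normal crossings divisor in a smooth projective
variety. Spread this out over a regular dense open subset $\mathbf Z^\circ$.
After inverting any $m$, every lisse sheaf on the source is tame along these
divisors, because their generic points have characteristic zero. Its higher
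direct images with compact support are then lisse on $\mathbf Z^\circ[1/m]$, by
\cite[Section 4.7]{K1} and excision.

Apply this to $\widetilde f$, and let $\mathbf D$ be the reduced complement of
$\mathbf Z^\circ$ in $\mathbb A^1_{\mathbf B}$. Shrink $\mathbf B$ so that it
is regular and $\mathbf D$ is finite \'etale over it. Apply the same argument
over each component of $\mathbf D$, and shrink $\mathbf B$ again. Now every
$\mathcal G^i_m$ is lisse on $\mathbf D[1/m]$ and on its complement.

\textbf{Step 3.} \emph{Specialization.} Let $i>2D-a$. By Step 1,
$\mathcal G^i_m$ is constant on the geometric generic line. Its restriction to
the complement of $\mathbf D$ is therefore unramified at the generic points of
$\mathbf D\cup\{\infty\}$. By Zariski--Nagata purity it extends to a lisse
sheaf $\mathcal G'$ on $\mathbb P^1_{\mathbf B[1/m]}$.

The adjunction map $\mathcal G^i_m\to\mathcal G'|_{\mathbb A^1}$ is an
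isomorphism off $\mathbf D$. On $\mathbf D$ it is a map of lisse sheaves that
is an isomorphism at the generic points, so it is an isomorphism there too. The
projective line is simply connected. Hence $\mathcal G^i_m$ is constant on the
line over every $b\in\mathbf B(\overline{\mathbb F}_p)$ with $p\nmid m$, and so
is its summand $R^if_{b!}u^*\mathcal K$.

Since $H^*_c(\mathbb A^1,\mathcal L_\psi)=0$, the groups
$H^j_c(\mathbb A^1,R^if_{b!}u^*\mathcal K\otimes\mathcal L_\psi)$ vanish unless
$i\le2D-a$ and $j\le2$. The Leray spectral sequence gives the lemma.
\end{proof}

\subsection{From moments to the norm}
Besides the Grothendieck--Lefschetz trace formula, we need two theorems.
\begin{itemize}
\item \emph{Weights} \cite[3.3.4]{D}. For a lisse sheaf of finite order on a
$k$-variety, each Frobenius eigenvalue on $H^i_c$ has absolute value $q^{w/2}$
for an \emph{integer} $w\le i$.
\item \emph{Betti numbers} \cite[Theorem 12]{K2}. Let
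$\mathbf Z\subset\mathbb A^{n_1}_{\overline k}$ be defined by $n_2$ equations,
and let $f:\mathbf Z\to\mathbb A^1$ and $u:\mathbf Z\to\mathbb G_m^l$ be given
by polynomials. If all these polynomials have degree at most $d$, then
\[
\sum_i\dim H^i_c(\mathbf Z,f^*\mathcal L_\psi\otimes u^*\mathcal K)
\le C(d,l)^{n_1+n_2}.
\]
\end{itemize}

Fix a member of the family over $k$. Let $k_m$ be the extension of degree $m$,
with the character $\psi\circ\Tr_{k_m/k}$. Let $\Theta^{(m)}$ be the sum in
Theorem \ref{operator} formed over $k_m$, and put
$E_m=(\Theta^{(m)})^*\Theta^{(m)}$.

\textbf{Step 1.} \emph{One power of the operator.} Let $n=4N+6$ and
$e_\beta(y)=\psi(\Tr_{k_m/k}(\beta\cdot y))$. By (\ref{fn}), the number
$(E_m^{n/2}e_\beta)(y)$ is an exponential sum over $\mathbf X'(k_m)^n$.
Geometrically its sheaf is $f_n^*\mathcal L_\psi\otimes u_n^*\mathcal K$, where
$u_n(z)=\prod_iu(z_i)^{(-1)^i}$.

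Apply Lemma \ref{transfer} with $\mathbf Y=\mathbf X^n$ and with parameters
$(b,y,\beta)\in\mathbf B\times\mathbb A^{2N}$. By Corollary \ref{iterate} we
may take $a=n(s-c)-N$. This fixes $p_0$, and for $p>p_0$ the cohomology of the
sum vanishes above degree $n(s+c)+N+2$. Hence, uniformly in $m$, $y$ and
$\beta$,
\[
|(E_m^{n/2}e_\beta)(y)|\ll q^{m(n(s+c)+N+2)/2}.
\]
The vectors $q^{-mN/2}e_\beta$ form an orthonormal basis. So the
Hilbert--Schmidt norm of $E_m^{n/2}$ is at most $q^{mN/2}$ times this bound.
Therefore
\begin{equation}\label{weak}
\|E_m\|\ll q^{m(s+c+\epsilon)},\qquad\epsilon=\frac{2N+2}{n}<\frac12.
\end{equation}

\textbf{Step 2.} \emph{All the moments.} For $j\ge1$, the trace $\Tr E_m^j$ is
$q^{mN}$ times an exponential sum over the $k_m$-points of the subvariety
$\sum x_i=0$ of $(\mathbf X')^{2j}$. The phase is
$\frac12\sum_{i<i'}\omega(x_i,x_{i'})$, and the twist is geometrically
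$u_{2j}^*\mathcal K$. Over $\overline k$, adjoin the partial products of
$u_{2j}$ as new coordinates. We then have $O(j)$ variables and equations, and
all degrees are bounded in terms of the family. Collecting equal eigenvalues,
we can write
\begin{equation}\label{moments}
\Tr E_m^j=\sum_\lambda n_{j,\lambda}\lambda^m\quad(m\geq1),\qquad
\sum_\lambda|n_{j,\lambda}|\le C^{2j}.
\end{equation}
Here the $\lambda$ are distinct, the $n_{j,\lambda}$ are non-zero integers,
each $|\lambda|$ is an integral power of $\sqrt q$, and $C$ depends only on the
family.

\textbf{Step 3.} \emph{Removing $\epsilon$.} Put
$\varrho_j=\limsup_m(\Tr E_m^j)^{1/m}$. For $j\ge1$ this is the largest
$|\lambda|$ in (\ref{moments}), or zero if the sum is empty, as one sees from
the poles of the generating series in $m$. Since $E_m\ge0$, we have
$\Tr E_m^{j+1}\le\|E_m\|\Tr E_m^j$. So (\ref{weak}) gives
$\varrho_{j+1}\le q^{s+c+\epsilon}\varrho_j$.

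Now $\varrho_0=q^N$, every non-zero $\varrho_j$ is an integral power of
$\sqrt q$, and $\epsilon<\frac12$. By induction,
$\varrho_j\le q^{N+j(s+c)}$. Taking $m=1$ in (\ref{moments}) yields
\[
\|\Theta^{(1)}\|^{2j}\le\Tr E_1^j\le C^{2j}q^{N+j(s+c)}.
\]
Extract the $2j$-th root and let $j\to\infty$. This proves Theorem
\ref{operator}. \qed

\end{document}
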